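\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{wd}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FS}{\mathrm{FS}}

\begin{document}

\title[Rational K\"ahler--Einstein metrics]{Rational K\"ahler--Einstein
  metrics on toric manifolds}
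\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We prove that a K\"ahler--Einstein metric on a compact toric
  manifold is given by rational functions only when the manifold is a
  product of projective spaces. On any other toric manifold such a
  metric is therefore not even a real linear combination of
  projectively induced metrics. This strengthens theorems of Di Scala
  and Sombra and of Huang. It follows from a classification of all
  rational solutions of the toric Monge--Amp\`ere equation with a
  polynomial weight, under no positivity, smoothness or compactness
  assumption. The result is sharp: we exhibit a non-homogeneous toric
  Fano ninefold whose K\"ahler--Einstein metric is given by rational
  functions and a single square root.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The most direct way to write down a K\"ahler form on a projective
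manifold is to pull back the Fubini--Study form $\omega_{\FS}$ by a
holomorphic immersion into a projective space. The forms obtained in
this way are called \emph{projectively induced}, and their study goes
back to Calabi~\cite{Cal53}. Very few of them are Einstein. A compact
manifold carrying such an Einstein form is Fano~\cite{Hul}, and flag
manifolds provide the only known examples.

\begin{conjecture}[{see \cite[Conjecture 1.1]{DS}}]
  \label{conj}
  Every compact K\"ahler--Einstein manifold with a projectively induced
  metric is homogeneous.
\end{conjecture}

This has been proved for surfaces by Caib\u{a}r and Loi~\cite{CL} and
for threefolds by Lee~\cite{Lee}. For toric manifolds, the first
results were obtained in low dimensions by Arezzo, Loi and
Zuddas~\cite{ALZ} and by Manno and Salis~\cite{MS}. Di Scala and
Sombra \cite[Theorem~1.2]{DS} reached arbitrary dimensions, by showing
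that the K\"ahler--Einstein metrics on the families $V_k$, $S_{m,k}$,
$X_{m,k}$ and $W_m$ listed in~\cite{BS} are not projectively induced.
Huang \cite[Theorem~B]{Hua} then extended this to every compact toric
manifold other than a product of projective spaces; see the account in
\cite[Section~1.3]{Lee}.

These theorems say that the reciprocal of the K\"ahler--Einstein volume
density is not a polynomial. They leave open the possibility that it is
a quotient of two polynomials, as would happen if the metric were the
\emph{difference} of two projectively induced metrics.

\bigskip

In this paper we exclude this possibility. Let $X$ be a compact toric
manifold and $z=(z_1,\dots,z_n)$ the coordinates on its torus. We say
that a differential form on $X$ is \emph{rational} if its coefficients
in these coordinates are rational functions of $z$ and $\overline z$.
Rational $(1,1)$-forms make up a vector space. It contains the
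projectively induced forms, the pullbacks of indefinite Fubini--Study
forms and of invariant K\"ahler forms on flag manifolds, and the Ricci
forms of all rational K\"ahler forms. Our main result is the following.

\begin{theorem}
  \label{thm:main}
  Let $\omega$ be a K\"ahler--Einstein form on a compact toric manifold
  $X$ of dimension $n$. The following conditions are equivalent:
  \begin{enumerate}[leftmargin=*]
  \item \label{m1} $\omega$ is a real linear combination of
    projectively induced forms,
  \item \label{m2} $\omega$ is rational,
  \item \label{m3} the volume form $\omega^n$ is rational,
  \item \label{m4} $X$ is a product of projective spaces.
  \end{enumerate}
\end{theorem}

Theorem~\ref{thm:weighted} extends this to singular toric Fano
varieties and to solitons with polynomial weights, and
Corollary~\ref{cor:local} gives a local version that also covers
negative Einstein constants.

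It is tempting to expect that ``rational'' can be replaced by
``algebraic''. This is false already for algebraic functions of degree
two.

\begin{theorem}
  \label{thm:example}
  In every dimension $n\ge 9$ there is a toric Fano manifold that is
  not a product of projective spaces and carries a K\"ahler--Einstein
  form whose coefficients lie in a quadratic extension of
  $\CC(z,\overline z)$. For $n=9$ one can take the projectivization of
  $\mathcal{O}\oplus\mathcal{O}(1,-1,1,-1)$ over
  $\PP^1\times\PP^1\times\PP^3\times\PP^3$.
\end{theorem}

This metric is one of those constructed by Koiso and Sakane~\cite{KS}.
Our contribution is to single it out and to show that it is algebraic.
We do not classify the algebraic toric K\"ahler--Einstein metrics, and
we do not settle Conjecture~\ref{conj} for non-toric manifolds.

\bigskip

Let us describe the proof of Theorem~\ref{thm:main}. Put
$x_i=|z_i|^2$ and $D_i=x_i\,\partial/\partial x_i$. As in~\cite{DS},
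the Einstein condition becomes an equation for the operator
$\delta(p)=\det(D_iD_j\log p)$, and we solve this equation in the
field of rational functions.

\begin{theorem}
  \label{thm:alg}
  Let $p\in\CC(x_1,\dots,x_n)^{\times}$ satisfy $\delta(p)=1/p$. Then
  there are linearly independent $m_1,\dots,m_n\in\ZZ^n$, a partition
  $I_1,\dots,I_r$ of $\{1,\dots,n\}$ and
  $c,c_1,\dots,c_n\in\CC^{\times}$ such that
  \begin{displaymath}
    p=c\,x^{-m_1-\dots-m_n}\prod_{j=1}^{r}
    \Big(1+\sum_{i\in I_j}c_i\,x^{m_i}\Big)^{\# I_j+1}.
  \end{displaymath}
\end{theorem}

The essential point is that $p$ has no poles on the torus. It cannot be
obtained from a divisibility condition such as the generalized Einstein
condition of~\cite{DS}. For instance
\begin{displaymath}
  p=\frac{1+x_1+x_1x_2}{1+x_2}\quad\text{gives}\quad
  \delta(p)=\frac{-x_1x_2}{(1+x_2)(1+x_1+x_1x_2)^3},
\end{displaymath}
which has neither zeros nor poles outside the divisor of $p$. We keep
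from~\cite{DS} the idea of passing to initial parts, but we take them
along a zero or a pole of $p$ inside the torus, rather than along the
toric boundary. Rescalings near the zeros of a polynomial solution also
appear in \cite[Section~2]{Lee}.

Our limits do not solve the Einstein equation. When they are
nondegenerate they solve a weighted equation in fewer variables
(Proposition~\ref{prop:limit}), so we treat all polynomial weights at
once and argue by induction on the dimension. The limits are organized
by a piecewise linear function. The induction hypothesis forbids this
function to have a vertex away from the origin, and this forces the
order of $p$ along the chosen divisor to be positive
(Proposition~\ref{prop:nopoles}). A comparison of Newton polytopes then
gives the product decomposition. The proof does not use Huang's
theorem, and we claim no novelty for the case where $p$ is already known
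to be a Laurent polynomial.

\bigskip

Section~\ref{sec:prelim} collects the facts that we need about initial
parts and the operator~$\delta$. Section~\ref{sec:solutions} classifies
the rational solutions of the weighted equation.
Section~\ref{sec:applications} contains the geometric consequences and
the ninefold.

\section{Preliminaries}
\label{sec:prelim}

Let $\TT$ be a complex torus of dimension $n\ge0$, and $M$ and $N$ its
lattices of characters and of one-parameter subgroups. A basis of $M$
gives coordinates $x_1,\dots,x_n$ on $\TT$, and the operators $D_i$ are
the partial derivatives in the logarithmic coordinates $\log x_i$. For a
rational function $p\in\CC(M)^{\times}$ set
\begin{displaymath}
  \nu_p=D\log p\colon\TT\dashrightarrow M_{\CC}
  \quad\text{and}\quad \delta(p)=\det(D^2\log p),
\end{displaymath}
with $\delta(p)=1$ if $n=0$. Neither depends on the basis. We call $p$
\emph{nondegenerate} if $\delta(p)\ne0$. In this case $\nu_p$ is
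dominant, and so $g(\nu_p)\neq0$ for every nonzero polynomial $g$ on
$M_{\CC}$.

For a nonzero Laurent polynomial $f$ we write $\supp(f)$ for its
support, $\NP(f)$ for its Newton polytope, and $V_f\subset M_{\RR}$ for
the linear span of the differences of elements of $\supp(f)$.
Irreducibility always refers to the ring $\CC[M]$, whose units are the
nonzero scalar multiples of monomials.

\subsection{Initial parts}

For $\theta\in N_{\RR}$ and a nonzero Laurent polynomial $f$, let
$v_f(\theta)$ be the minimum of the \emph{weights}
$\langle\theta,m\rangle$ for $m\in\supp(f)$, and $\init_\theta(f)$ the
sum of the terms of that weight. We extend these to $p=A/B$ by
$v_p=v_A-v_B$ and $\init_\theta(p)=\init_\theta(A)/\init_\theta(B)$.
The function $v_p$ is continuous and positively homogeneous.

For $\eps>0$ write
$\eps^\theta x=(\eps^{\theta_1}x_1,\dots,\eps^{\theta_n}x_n)$. As
$\eps\to0$ we have
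\begin{equation}
  \label{eq:init}
  \eps^{-v_p(\theta)}\,p(\eps^\theta x)\longrightarrow\init_\theta(p)(x)
\end{equation}
uniformly near a general point of $\TT$. The operators $D_i$ commute
with translations, so $\nu_p(\eps^\theta x)$ and
$\delta(p)(\eps^\theta x)$ converge to the corresponding functions for
$\init_\theta(p)$.

The \emph{homogeneity space} of $p$ is the linear subspace
\begin{displaymath}
  H(p)=\{\eta\in N_{\RR}\mid\langle\eta,\nu_p\rangle\text{ is constant}\}.
\end{displaymath}
The identity $\langle\eta,\nu_p\rangle=c$ means that
$p(\eps^\eta x)=\eps^{c}p(x)$. Hence \eqref{eq:init} shows that
$\eta\in H(p)$ if and only if $\init_\eta(p)=p$, that $v_p$ is linear on
$H(p)$, and that
\begin{equation}
  \label{eq:hom}
  H(\init_\theta(p))\supset H(p)+\RR\theta .
\end{equation}
For a Laurent polynomial we have $H(f)=V_f^{\perp}$.

\subsection{Degenerate functions}

The next lemma rests on a classical argument of Gordan and
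Noether~\cite{GN}. Its second part is the standard nondegeneracy
property of the logarithmic Gauss map.

\begin{lemma}
  \label{lem:deg}
  The following properties hold.
  \begin{enumerate}[leftmargin=*]
  \item \label{d1} A function $p\in\CC(M)^\times$ is nondegenerate if
    and only if $H(p)=0$.
  \item \label{d2} Let $f$ be an irreducible Laurent polynomial with
    $V_f=M_{\RR}$, and $Z\subset\TT$ its zero set. At a general point
    of $Z$ we have $Df\ne0$, and the bilinear form $D^2f$ is
    nondegenerate on $\ker Df$. Moreover the map
    $[Df]\colon Z\dashrightarrow\PP^{n-1}$ is dominant.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $h$ be a holomorphic function on an open subset of $\CC^k$,
  $k\ge1$, with $\det h''=0$. Near a point where $h''$ has maximal
  rank, the image of $\nabla h$ lies in a hypersurface $\{R=0\}$ with
  $\nabla R\neq0$. The vector field $\xi=\nabla R\circ\nabla h$ has no
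  zeros and satisfies $h''\xi=0$. Therefore $\nabla h$, and with it
  $\xi$, is constant along the integral curves of $\xi$. Thus every
  point of a nonempty open set lies on a germ of affine line along
  which $\nabla h$ is constant. Note also that, in logarithmic
  coordinates, the Zariski closure in $\TT$ of a germ of affine line is
  a translate of a subtorus of positive dimension.

  If $\delta(p)=0$, apply this to $h=\log p$. Every point $x$ of a
  nonempty open set lies on a translate of a nontrivial subtorus on
  which $\nu_p$ is constant. Hence $D^2\log p(x)\,\eta=0$ for some
  $\eta\in N\setminus\{0\}$. As $N$ is countable, Baire's theorem shows
  that a single $\eta$ works for all $x$, and then $\eta\in H(p)$.
  Conversely, every $\eta\in H(p)$ lies in the kernel of $D^2\log p$.
  This proves~\eqref{d1}.

  Part~\eqref{d2} is clear for $n=1$. For $n\ge2$, near a smooth point
  $Z$ is the graph, in logarithmic coordinates, of a function $h$ of
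  $n-1$ variables. The restriction of $D^2f$ to $\ker Df$ is a nonzero
  multiple of $h''$, and $[Df]$ is given by $\nabla h$. So it suffices
  to exclude $\det h''=0$. In that case $h$ is affine along the germs
  of lines found above, and every point of an open subset of $Z$ lies
  on a translate of a nontrivial subtorus contained in $Z$. As before,
  some $\eta\in N\setminus\{0\}$ is then everywhere tangent to $Z$. So
  $Z$ is invariant under this one-parameter subgroup, and
  $\eta\in H(f)=V_f^\perp=0$, a contradiction.
\end{proof}

\subsection{Simplicial polynomials}

A Laurent polynomial is \emph{simplicial} if its support is affinely
independent. Let $F=\sum c_mx^m$ be a nonzero Laurent polynomial,
$V=V_F$ and $d=\dim V$. We write $\delta_V(F)$ for
$\delta(x^{-m_0}F)$ computed in the lattice $M\cap V$, where
$m_0\in\supp(F)$. By \cite[Lemma~3.1]{DS},
\begin{equation}
  \label{eq:mu}
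  \mu(F)\coloneqq F^{d+1}\delta_V(F)=\sum_J\kappa_J\prod_{m\in J}c_mx^m,
\end{equation}
where $J$ runs over the affinely independent subsets of $\supp(F)$ with
$d+1$ elements and each $\kappa_J$ is a positive integer.

Call $\theta\in N_{\RR}$ \emph{generic} if it is injective on $M$. In
this case $\init_\theta(F)$ is a single term, and there is a formal
expansion
\begin{displaymath}
  \log\big(F/\init_\theta(F)\big)=\sum_{m\in S_\theta(F)}c'_mx^m
  \quad\text{with } c'_m\neq0 .
\end{displaymath}
The set $S_\theta(F)$ spans $V$. Its elements have positive weight, and
only finitely many of them have weight below any given bound. The weight
of a finite subset of $M$ is the sum of the weights of its elements.

\begin{lemma}
  \label{lem:simp}
  Let $\theta$ be generic.
  \begin{enumerate}[leftmargin=*]
  \item \label{s1} $v_{\delta_V(F)}(\theta)$ is the least weight of a
    basis of $V$ contained in $S_\theta(F)$.
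  \item \label{s2} If $\mu(F)$ has only one term, then $F$ is
    simplicial.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In a family of vectors with pairwise distinct weights, the exchange
  property shows that there is at most one basis of least weight, and at
  most one of greatest weight. The same holds for affine bases.

  We have $D^2\log F=\sum c'_m\,(m\otimes m)\,x^m$. By the
  Cauchy--Binet formula, $\delta_V(F)$ is the sum of the terms
  $\det(J)^2\prod_{m\in J}c'_mx^m$ over the bases $J\subset S_\theta(F)$
  of $V$. The term of least weight cannot cancel, which
  gives~\eqref{s1}.

  If $F$ is not simplicial, at least two sets $J$ occur
  in~\eqref{eq:mu}. Those of least and of greatest weight contribute two
  different monomials, and neither cancels. This gives~\eqref{s2}.
\end{proof}

\section{Rational solutions}
\label{sec:solutions}

Let $g$ be a nonzero polynomial on $M_{\CC}$. A function
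$p\in\CC(M)^\times$ is a \emph{solution with weight $g$} if
\begin{equation}
  \label{eq:MA}
  g(\nu_p)\,\delta(p)=\frac1p .
\end{equation}
This section is devoted to the following classification.

\begin{theorem}
  \label{thm:class}
  Let $p\in\CC(M)^\times$ be a solution with weight $g$.
  \begin{enumerate}[leftmargin=*]
  \item \label{c1} There are simplicial Laurent polynomials
    $F_1,\dots,F_r$ with $M_{\RR}=V_{F_1}\oplus\dots\oplus V_{F_r}$,
    positive integers $a_j$, $c\in\CC^\times$ and $m\in M$ such that
    $p=c\,x^mF_1^{a_1}\cdots F_r^{a_r}$.
  \item \label{c2} Every irreducible factor of $g$ is an affine function
    that vanishes on a facet of $\NP(p)$.
  \end{enumerate}
\end{theorem}

We argue by induction on $n$, the case $n=0$ being trivial. For the rest
of the section we assume that the theorem holds in all dimensions
smaller than $n$, and we fix a solution $p$ with weight $g$.

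We first observe that solutions blow up in every direction.

\begin{lemma}
  \label{lem:big}
  Every solution of \eqref{eq:MA} satisfies $v_p(\theta)<0$ for all
  $\theta\ne0$.
\end{lemma}

\begin{proof}
  By \eqref{eq:hom} and Lemma~\ref{lem:deg}\eqref{d1} we have
  $\delta(\init_\theta(p))=0$. So for general $x$ the left-hand side of
  \eqref{eq:MA} tends to $0$ along $\eps^\theta x$ as $\eps\to0$. Hence
  $p(\eps^\theta x)\to\infty$, and the claim follows
  from~\eqref{eq:init}.
\end{proof}

\subsection{Limits along a zero or a pole}
\label{sec:limits}

Let $f$ be an irreducible Laurent polynomial with $\ord_f(p)\neq0$. Let
$\gamma$ be the \emph{degree of $g$ along $V_f$}, that is, the largest
degree of its restriction to an affine line with direction in
$V_f\otimes\CC$. Set
\begin{displaymath}
  d=\dim V_f\ge1,\qquad k=n-d,\qquad b=d+1+\gamma\ge2 .
\end{displaymath}
Choose a basis of $M$ whose first $d$ vectors generate $M\cap V_f$, and
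write the coordinates as
$x=(s,t)\in(\CC^\times)^d\times(\CC^\times)^k$. After multiplying $f$ by
a monomial we have $f=f(s)$.

Write $p=A/B$ with Laurent polynomials $A$ and $B$, taking $B=1$ if $p$
is itself a Laurent polynomial. Expand
\begin{equation}
  \label{eq:A}
  A=\sum_{m}f(s)^{e_m}A_m(s)\,t^m,
\end{equation}
where $m$ runs over a finite subset of $\ZZ^k$ and $f$ does not divide
$A_m$, and do the same for $B$. Fix a general point $s_0$ of
$\{f=0\}\subset(\CC^\times)^d$. Then none of the $A_m$ and $B_m$
vanishes at $s_0$, and the conclusions of Lemma~\ref{lem:deg}\eqref{d2}
hold there. Since $[Df]$ is dominant, the polynomial
\begin{displaymath}
  g_\infty(m)=\lim_{\eps\to0}\eps^{\gamma}\,
  g\big(\eps^{-1}Df(s_0),m\big),\qquad m\in\CC^k,
\end{displaymath}
is not zero.

For $\theta\in\RR^k$ let $w_A(\theta)$ be the minimum of the numbers
$e_m+\langle\theta,m\rangle$, and $A_\theta$ the sum of the terms
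$A_m(s_0)t^m$ over the indices attaining it. Define $w_B$ and $B_\theta$
in the same way, and set
\begin{displaymath}
  w=w_A-w_B\quad\text{and}\quad
  p_\theta=A_\theta/B_\theta\in\CC(t)^\times .
\end{displaymath}
The function $w$ is continuous and piecewise linear, and
\begin{equation}
  \label{eq:w0}
  w(0)=\ord_f(p)\neq0 .
\end{equation}
For $\theta,\eta\in\RR^k$ and all sufficiently small $\sigma>0$ we have
\begin{equation}
  \label{eq:local}
  w(\theta+\sigma\eta)=w(\theta)+\sigma\,v_{p_\theta}(\eta)
  \quad\text{and}\quad
  p_{\theta+\sigma\eta}=\init_\eta(p_\theta),
\end{equation}
as one sees for $A$ and $B$ separately.

\begin{proposition}
  \label{prop:limit}
  Let $\theta\in\RR^k$ be such that $p_\theta$ is nondegenerate. Then
  $w(\theta)=b$, and there is $C\in\CC^\times$ such that $p_\theta$ is a
  solution in $k$ variables with weight
  \begin{displaymath}
    g_\theta(m)=C\,\big(b-\langle\theta,m\rangle\big)^{b-1}g_\infty(m).
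  \end{displaymath}
\end{proposition}

\begin{proof}
  Choose a holomorphic curve $s(\eps)$ with $s(0)=s_0$ and
  $f(s(\eps))=\eps$, and a point $\tau\in(\CC^\times)^k$ with
  $A_\theta(\tau)B_\theta(\tau)\ne0$. We evaluate \eqref{eq:MA} at
  $x(\eps)=(s(\eps),\eps^\theta\tau)$ and let $\eps>0$ tend to $0$.

  Replace each factor $f(s)^{e_m}$ in \eqref{eq:A} by $y^{e_m}$, where
  $y$ is a new variable, and likewise for $B$. This gives a rational
  function $P(y,s,t)$ with $p(s,t)=P(f(s),s,t)$. The functions
  $\eps^{-w(\theta)}P(\eps y,s,\eps^\theta t)$ converge uniformly near
  $(1,s_0,\tau)$ to a holomorphic function without zeros, whose
  restriction to $s=s_0$ is $y^{w(\theta)}p_\theta(y^{-\theta}t)$. In
  particular
  \begin{equation}
    \label{eq:limp}
    \eps^{-w(\theta)}p(x(\eps))\longrightarrow p_\theta(\tau).
  \end{equation}
  Put $\Psi=\log P$, and let subscripts denote derivatives with respect
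  to $\log y$, $\log s$ and $\log t$, evaluated at
  $(\eps,s(\eps),\eps^\theta\tau)$. All these derivatives have finite
  limits. With
  \begin{displaymath}
    \nu=\nu_{p_\theta}(\tau),\qquad Q=D^2\log p_\theta(\tau),\qquad
    \ell=w(\theta)-\langle\theta,\nu\rangle,
  \end{displaymath}
  the limits that we need are
  \begin{displaymath}
    \Psi_y\to\ell,\quad\Psi_t\to\nu,\quad
    \Psi_{yy}\to\theta^{T}Q\theta,\quad\Psi_{yt}\to-Q\theta,\quad
    \Psi_{tt}\to Q .
  \end{displaymath}

  At $x(\eps)$ the chain rule gives
  $\nu_p=(\Psi_s+\eps^{-1}\Psi_yDf,\Psi_t)$. Hence
  \begin{equation}
    \label{eq:limg}
    \eps^{\gamma}g(\nu_p)(x(\eps))\longrightarrow
    \ell^{\gamma}g_\infty(\nu).
  \end{equation}
  The second derivatives at $x(\eps)$ are
  \begin{align*}
    D_s^2\log p&=\frac{\Psi_{yy}-\Psi_y}{\eps^2}\,Df\otimes Df
    +\frac{\Psi_yD^2f+Df\otimes\Psi_{ys}+\Psi_{ys}\otimes Df}{\eps}
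    +\Psi_{ss},\\
    D_sD_t\log p&=\frac{Df\otimes\Psi_{yt}}{\eps}+\Psi_{st},
    \qquad D_t^2\log p=\Psi_{tt}.
  \end{align*}
  Choose a basis $\xi_1,\dots,\xi_d$ of $\CC^d$, depending continuously
  on $\eps\ge0$, such that at $s(\eps)$ we have $Df(\xi_i)=0$ for $i<d$
  and $Df(\xi_d)=1$. Consider the basis of $\CC^n$ formed by
  $\eps^{1/2}\xi_1,\dots,\eps^{1/2}\xi_{d-1},\eps\xi_d$ and the standard
  basis of $\CC^k$. By the formulas above, the matrix of $D^2\log p$ in
  this basis converges to
  \begin{displaymath}
    \begin{pmatrix}
      \ell L&0&0\\
      0&\theta^TQ\theta-\ell&-\theta^TQ\\
      0&-Q\theta&Q
    \end{pmatrix},
  \end{displaymath}
  where $L$ is the matrix of $D^2f(s_0)$ on $\ker Df(s_0)$, which is
  invertible. Adding $\theta^T$ times the last block row to the middle
  row shows that the determinant is $-\ell^{d}\det(L)\det(Q)$. Therefore
  \begin{equation}
    \label{eq:limdelta}
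    \eps^{d+1}\delta(p)(x(\eps))\longrightarrow
    C\,\ell^{d}\,\delta(p_\theta)(\tau)
  \end{equation}
  for a constant $C\ne0$ that does not depend on $\tau$.

  From \eqref{eq:MA}, \eqref{eq:limg} and \eqref{eq:limdelta} we obtain
  \begin{displaymath}
    \frac{\eps^{b}}{p(x(\eps))}\longrightarrow
    C\,\ell^{\,b-1}g_\infty(\nu)\,\delta(p_\theta)(\tau).
  \end{displaymath}
  By \eqref{eq:w0}, the affine function
  $m\mapsto w(\theta)-\langle\theta,m\rangle$ is not identically zero.
  As $p_\theta$ is nondegenerate, the last limit is nonzero for general
  $\tau$. Comparing it with \eqref{eq:limp} gives both assertions.
\end{proof}

\subsection{Absence of poles}

The weight $g_\theta$ remembers the point $\theta$ through its affine
factor. Together with Theorem~\ref{thm:class}\eqref{c2} in dimension
$k$, this is enough to locate $\theta$.

\begin{proposition}
  \label{prop:nopoles}
  In the setting of Section~\ref{sec:limits}, the function $p_\theta$ is
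  nondegenerate if and only if $\theta=0$. Moreover
  \begin{equation}
    \label{eq:orders}
    \ord_f(p)=d+1+\gamma\quad\text{and}\quad\ord_f(\delta(p))=-d-1 .
  \end{equation}
  In particular $p$ is a Laurent polynomial.
\end{proposition}

\begin{proof}
  We first show that $p_\theta$ is nondegenerate for some $\theta$. The
  difference $w(\theta)-v_p(0,\theta)$ is bounded, so
  Lemma~\ref{lem:big} implies that $w(\theta)\to-\infty$ as
  $\theta\to\infty$. Among the points where $w$ attains its maximum, let
  $\theta$ be one of largest Euclidean norm. If $\eta\in H(p_\theta)$,
  then by \eqref{eq:local} the function
  $\sigma\mapsto w(\theta+\sigma\eta)$ is affine near $0$, and hence
  constant there. The choice of $\theta$ forces $\eta=0$. So $p_\theta$
  is nondegenerate by Lemma~\ref{lem:deg}\eqref{d1}.

  Now suppose that $p_\theta$ is nondegenerate for some $\theta\ne0$. By
  Proposition~\ref{prop:limit} we have $w(\theta)=b$, and $p_\theta$ is
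  a solution in $k<n$ variables whose weight is divisible by
  $b-\langle\theta,m\rangle$. By the induction hypothesis $p_\theta$ is
  a Laurent polynomial, and the hyperplane $\langle\theta,m\rangle=b$
  contains a facet of its Newton polytope. Lemma~\ref{lem:big} gives
  $v_{p_\theta}(\theta)<0<b$, so this facet is the face on which
  $\theta$ is maximal. Thus $h=\init_{-\theta}(p_\theta)$ satisfies
  \begin{displaymath}
    H(h)=\RR\theta\quad\text{and}\quad v_h(\theta)=b .
  \end{displaymath}

  We follow the segment from $\theta$ to the origin. By \eqref{eq:local}
  we have $p_{\sigma\theta}=h$ for $\sigma$ slightly smaller than $1$.
  Let $\sigma_0\in[0,1)$ be the least number such that
  $p_{\sigma\theta}=h$ for all $\sigma\in(\sigma_0,1)$. On this interval
  $\sigma\mapsto w(\sigma\theta)$ has slope $v_h(\theta)=b$, and so
  \begin{displaymath}
    w(\sigma_0\theta)=\sigma_0\,b .
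  \end{displaymath}
  By \eqref{eq:w0} we get $\sigma_0>0$. Since $\sigma_0b\ne b$,
  Proposition~\ref{prop:limit} shows that $q=p_{\sigma_0\theta}$ is
  degenerate, that is, $H(q)\neq0$. On the other hand
  $\init_\theta(q)=h$ by \eqref{eq:local}, so \eqref{eq:hom} gives
  $H(q)\subset H(h)=\RR\theta$. Hence $H(q)=\RR\theta$ and
  \begin{displaymath}
    \init_{-\theta}(q)=q=\init_\theta(q)=h .
  \end{displaymath}
  But then $p_{\sigma\theta}=h$ also for $\sigma=\sigma_0$ and for
  slightly smaller $\sigma$, contrary to the choice of $\sigma_0$.

  We conclude that $p_\theta$ is nondegenerate exactly for $\theta=0$.
  Proposition~\ref{prop:limit} and \eqref{eq:w0} now give
  $\ord_f(p)=b$. For $\theta=0$ the limit in \eqref{eq:limdelta} is
  nonzero at a general point $(s_0,\tau)$ of $\{f=0\}$, which gives the
  order of $\delta(p)$. Finally, $f$ was an arbitrary zero or pole of
  $p$ and $b>0$, so $p$ has no poles on $\TT$.
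\end{proof}

\subsection{The product decomposition}

From now on we know that $p$ is a Laurent polynomial.

\begin{lemma}
  \label{lem:meet}
  Let $f$ and $f'$ be irreducible factors of $p$. Then either
  $V_f=V_{f'}$ or $V_f\cap V_{f'}=0$.
\end{lemma}

\begin{proof}
  If the two spaces are different we may assume that
  $V_{f'}\not\subset V_f$. We use the notation of
  Section~\ref{sec:limits} for the factor $f$, and we denote by
  $\pi\colon M_{\RR}\to\RR^k$ the projection with kernel $V_f$.

  The polytopes $\NP(p_\theta)$ are the projections of the lower faces
  of the convex hull of the points $(m,e_m)$ in \eqref{eq:A}. So they
  form a subdivision of $\pi(\NP(p))$. By
  Proposition~\ref{prop:nopoles} and Lemma~\ref{lem:deg}\eqref{d1}, its
  only cell of dimension $k$ is $\NP(p_0)$. Hence
  $\NP(p_0)=\pi(\NP(p))$. Now $p_0$ is the restriction of $p/f^b$ to
  $s=s_0$. The Newton polytope of the restriction of each factor is
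  contained in the projection of the Newton polytope of that factor.
  Since the Minkowski sums agree, all these inclusions are equalities.
  In particular $\NP(f'(s_0,\cdot))=\pi(\NP(f'))$ is not a point.

  Let $h$ be an irreducible factor of $f'(s_0,\cdot)$, so that
  $V_h\subset\pi(V_{f'})$. Let $\gamma'$ be the degree of $g$ along
  $V_{f'}$. For $(u_1,u_2)\in V_{f'}\otimes\CC$ and $m\in\CC^k$ we have
  \begin{displaymath}
    g_\infty(m+\sigma u_2)=\lim_{\eps\to0}\eps^\gamma
    g\big(\eps^{-1}Df(s_0)+\sigma u_1,\,m+\sigma u_2\big),
  \end{displaymath}
  a limit of polynomials in $\sigma$ of degree at most $\gamma'$. So the
  degree of $g_\infty$ along $V_h$ is at most $\gamma'$. By
  Proposition~\ref{prop:limit}, $p_0$ is a solution whose weight is a
  constant multiple of $g_\infty$. Applying \eqref{eq:orders} to $p$ and
  to $p_0$ we find
  \begin{displaymath}
    \dim V_{f'}+1+\gamma'=\ord_{f'}(p)\le\ord_h(p_0)
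    \le\dim\pi(V_{f'})+1+\gamma' .
  \end{displaymath}
  Thus $\pi$ is injective on $V_{f'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
  Let $V_1,\dots,V_r$ be the distinct spaces of the form $V_f$ for an
  irreducible factor $f$ of $p$, and put $d_j=\dim V_j$. Let $F_j$ be
  the product of the distinct irreducible factors with $V_f=V_j$. By
  \eqref{eq:orders} the multiplicity of $f$ depends only on $V_f$, so
  \begin{displaymath}
    p=c\,x^m\prod_jF_j^{a_j}\quad\text{with } a_j=d_j+1+\gamma_j,
  \end{displaymath}
  where $\gamma_j$ is the degree of $g$ along $V_j$. The spaces $V_j$
  span $M_{\RR}$ because $p$ is nondegenerate. On $\{p\ne0\}$ both
  factors on the left of \eqref{eq:MA} are regular, so neither of them
  vanishes there. With \eqref{eq:orders} this shows that
  \begin{equation}
    \label{eq:unit}
    \delta(p)\prod_jF_j^{d_j+1}\quad\text{is a unit of }\CC[M].
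  \end{equation}

  Let $\theta\in N_{\RR}$ be generic. The sets
  $S_\theta(F_j)\subset V_j\setminus\{0\}$ are pairwise disjoint by
  Lemma~\ref{lem:meet}, and so $S_\theta(p)$ is their union. Take a
  basis of least weight of $V_j$ in each $S_\theta(F_j)$. The union of
  these bases contains a basis of $M_{\RR}$, and all its elements have
  positive weight. By Lemma~\ref{lem:simp}\eqref{s1},
  \begin{equation}
    \label{eq:ineq}
    v_{\delta(p)}(\theta)\le\sum_jv_{\delta_{V_j}(F_j)}(\theta),
  \end{equation}
  and the inequality is strict unless the sum of the $V_j$ is direct.

  For a rational function $q$ set $\wid(q)=-v_q(\theta)-v_q(-\theta)$.
  This quantity is additive on products. On a Laurent polynomial it is
  nonnegative, and it vanishes exactly when there is a single term. Using
  \eqref{eq:unit}, then \eqref{eq:ineq} for $\pm\theta$, and then
  \eqref{eq:mu}, we get
  \begin{align*}
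    \sum_j(d_j+1)\wid(F_j)=-\wid(\delta(p))
    &\le-\sum_j\wid(\delta_{V_j}(F_j))\\
    &=\sum_j(d_j+1)\wid(F_j)-\sum_j\wid(\mu(F_j)).
  \end{align*}
  It follows that \eqref{eq:ineq} is an equality and that each
  $\mu(F_j)$ has a single term. Hence $M_{\RR}=\bigoplus_jV_j$, and each
  $F_j$ is simplicial by Lemma~\ref{lem:simp}\eqref{s2}. This
  proves~\eqref{c1}.

  Write $F_j=\sum_{i=0}^{d_j}c_{j,i}x^{m_{j,i}}$. Then
  \begin{displaymath}
    \nu_p=m+\sum_ja_j\sum_i\beta_{j,i}\,m_{j,i}\quad\text{with }
    \beta_{j,i}=c_{j,i}x^{m_{j,i}}/F_j .
  \end{displaymath}
  So the $\beta_{j,i}$ are the barycentric coordinates of $\nu_p$ with
  respect to the product of simplices $\NP(p)$. The vectors
  $m_{j,i}-m_{j,0}$ with $i\ge1$ are linearly independent. Therefore the
  $\beta_{j,i}$ take on $\{p\neq0\}$ all systems of nonzero values with
  $\sum_i\beta_{j,i}=1$ for each $j$. In other words, $\nu_p$ maps
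  $\{p\ne0\}$ onto the complement of the hyperplanes spanned by the
  facets of $\NP(p)$. Since $g(\nu_p)$ has no zeros on $\{p\ne0\}$, the
  zero set of $g$ lies in the union of these hyperplanes. This
  proves~\eqref{c2} and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  Apply Theorem~\ref{thm:class} with $g=1$. Dividing each $F_j$ by one
  of its terms we may assume that $F_j=1+\sum_{i\in I_j}c_ix^{m_i}$,
  where $m_1,\dots,m_n$ are linearly independent. The Hessian
  $D^2\log p$ is block diagonal for the decomposition
  $M_{\RR}=\bigoplus_jV_{F_j}$. So by \eqref{eq:mu}, $\delta(p)$ is a
  nonzero constant times $x^{m_1+\dots+m_n}\prod_jF_j^{-\#I_j-1}$. As
  $p=1/\delta(p)$, the formula follows.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Toric Fano varieties}

Let $X$ be a toric Fano variety, that is, a normal projective toric
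variety whose anticanonical divisor is $\mathbb{Q}$-Cartier and ample.
Its anticanonical polytope is
\begin{displaymath}
  \Delta=\{m\in M_{\RR}\mid\langle u_\varrho,m\rangle\ge-1
  \text{ for all rays }\varrho\},
\end{displaymath}
where $u_\varrho\in N$ is the primitive generator of the ray $\varrho$
of the fan. Let $g$ be a real polynomial that is positive on $\Delta$. A
\emph{toric $g$-soliton} on $X$ is given on the torus by
$\omega=i\partial\overline\partial\phi(u)$, where $u_j=\log|z_j|^2$ and
$\phi$ is a smooth convex function on $\RR^n$ such that
\begin{equation}
  \label{eq:soliton}
  g(\nabla\phi)\det\phi''=e^{-\phi}\quad\text{and}\quad
  \phi(u)-\max_{m\in\Delta}\langle u,m\rangle\ \text{ is bounded}.
\end{equation}
Its moment map is $\nabla\phi$. For $g=1$ these are exactly the
K\"ahler--Einstein forms with constant $1$ that are invariant under the
compact torus \cite{WZ,BB}. For affine $g$ they are the solitons
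introduced by Mabuchi~\cite{Mab}.

\begin{theorem}
  \label{thm:weighted}
  Suppose that a solution of \eqref{eq:soliton} is such that $e^\phi$ is
  a rational function of $x=e^u$. This holds in particular if its moment
  map is a rational function of $x$. Then $g$ is constant and $X$ is a
  product of projective spaces.
\end{theorem}

\begin{proof}
  If $\nabla\phi$ is rational in $x$ then so is $\phi''$, and hence so is
  $e^\phi$ by \eqref{eq:soliton}. Write $e^{\phi}=p(x)$. Then $p$
  satisfies \eqref{eq:MA} on the positive orthant, and thus identically.
  By Theorem~\ref{thm:class} it is a Laurent polynomial.

  For generic $\theta$ we have
  $\phi(\theta\log\eps)=v_p(\theta)\log\eps+O(1)$ as $\eps\to0$. The
  second condition in \eqref{eq:soliton} then gives
  $v_p(\theta)=\min_{m\in\Delta}\langle\theta,m\rangle$, and so
  $\NP(p)=\Delta$. As $g$ does not vanish on $\Delta$,
  Theorem~\ref{thm:class}\eqref{c2} shows that it is constant.

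  Thus a constant multiple of $p$ is as in Theorem~\ref{thm:alg}, and
  \begin{displaymath}
    \Delta=\Big\{\sum_iy_im_i\ \Big|\ y_i\ge-1\text{ for all }i,\
    \sum_{i\in I_j}y_i\le1\text{ for all }j\Big\}.
  \end{displaymath}
  Comparing this with the definition of $\Delta$, we see that each
  coordinate function $y_i$ is one of the $u_\varrho$. So both the basis
  $m_1,\dots,m_n$ and its dual basis are integral, which means that it is
  a basis of $M$. In this basis $\Delta$ is the anticanonical polytope of
  $\prod_j\PP^{\#I_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The anticanonical class of $X$ is represented by a nonzero effective
  divisor, so the Einstein constant is positive and $X$ is Fano. We
  rescale $\omega$ so that this constant is $1$. Holomorphic maps from
  $X$ to projective spaces are algebraic, so \eqref{m1} implies
  \eqref{m2}, which clearly implies~\eqref{m3}.

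  Assume \eqref{m3}. The identity component of the isometry group of
  $\omega$ is a maximal compact subgroup of the identity component of the
  automorphism group of $X$ \cite[Theorem~3]{Cal85}. Hence, as in the
  proof of \cite[Lemma~2.8]{DS}, the pullback of $\omega$ by a suitable
  automorphism is invariant under the compact torus. Automorphisms are
  algebraic and so they preserve~\eqref{m3}. We may therefore assume that
  $\omega$ is given by a solution $\phi$ of \eqref{eq:soliton} with
  $g=1$. Then $\omega^n$ is a constant multiple of
  \begin{displaymath}
    e^{-\phi}\bigwedge_{j=1}^n
    \frac{i\,dz_j\wedge d\overline z_j}{|z_j|^2}.
  \end{displaymath}
  So $e^{\phi}$ is a rational function of $z$ and $\overline z$. Being
  invariant under the compact torus, it is a rational function of the
  products $x_j=z_j\overline z_j$. Theorem~\ref{thm:weighted} now
  gives~\eqref{m4}.

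  Finally, if $X=\prod_j\PP^{d_j}$ then by \cite{BM} the form $\omega$ is
  the pullback by an automorphism of the sum of the forms
  $(d_j+1)\,\omega_{\FS}$ on the factors. This sum is induced by a
  Segre--Veronese embedding, so \eqref{m4} implies~\eqref{m1}.
\end{proof}

\subsection{Germs and Reinhardt domains}

Theorem~\ref{thm:alg} imposes no sign on the coefficients, so it applies
to negative Einstein constants as well.

\begin{corollary}
  \label{cor:local}
  Let $\omega$ be a K\"ahler--Einstein form with constant $\lambda\neq0$
  on a connected Reinhardt domain $\Omega\subset\CC^n$ containing the
  origin. Suppose that $\omega$ is invariant under the compact torus and
  that $\omega^n$ is rational. Then there are a partition $I_1,\dots,I_r$
  of $\{1,\dots,n\}$ and real numbers $c_l$ with $\lambda c_l>0$ such
  that
  \begin{displaymath}
    \omega=\sum_{j=1}^r\frac{\#I_j+1}{\lambda}\,
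    i\partial\overline\partial\log\Big(1+\sum_{l\in I_j}c_l|z_l|^2\Big).
  \end{displaymath}
  If moreover $\lambda<0$ and $\omega$ is complete, then after rescaling
  the coordinates $\Omega$ is a product of balls.
\end{corollary}

\begin{proof}
  Write $\omega=i\sum h_{kl}\,dz_k\wedge d\overline z_l$ and
  $\det(h_{kl})=1/q(x)$. The function $q$ is rational, and it is analytic
  and nonzero at $x=0$ because K\"ahler--Einstein metrics are real
  analytic. The Einstein condition reads
  $\lambda\omega=i\partial\overline\partial\log q$. Taking determinants
  gives $\delta(q)=\lambda^nx_1\cdots x_n/q$, so Theorem~\ref{thm:alg}
  applies to $q/(\lambda^nx_1\cdots x_n)$.

  Hence $q$ is a Laurent polynomial, and being analytic at the origin it
  is a polynomial. Its constant term is nonzero, and so is the
  coefficient $\lambda h_{ll}(0)q(0)$ of each $x_l$. Therefore the origin
  is a vertex of the product of simplices $\NP(q)$, and the edges at this
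  vertex lie on the coordinate axes. It follows that
  $q=q(0)\prod_j(1+\sum_{l\in I_j}c_lx_l^{k_l})^{\#I_j+1}$ for some
  positive integers $k_l$. The coefficients of the $x_l$ show that
  $k_l=1$ and $\lambda c_l>0$.

  If $\lambda<0$ then $\Omega$ lies in the connected component of
  $\{q\ne0\}$ that contains the origin, which is a product of balls after
  rescaling. The metric extends to this component, so completeness forces
  $\Omega$ to be all of it.
\end{proof}

In particular, among the bounded pseudoconvex Reinhardt domains
containing the origin, only products of balls have a rational complete
K\"ahler--Einstein metric.

\subsection{An algebraic metric in dimension nine}

We use the description of toric K\"ahler metrics by symplectic
potentials, due to Guillemin~\cite{Gui} and Abreu
\cite[Theorem~2.8]{Abr}. Let $X$ be a toric Fano manifold and
$\ell_\varrho=1+\langle u_\varrho,\cdot\rangle$ the affine functions
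defining $\Delta$. Let $G$ be a function such that
$G-\sum_\varrho\ell_\varrho\log\ell_\varrho$ is smooth on $\Delta$, the
Hessian $G''$ is positive definite in the interior, and
$\det(G'')\prod_\varrho\ell_\varrho$ extends to a smooth positive
function on $\Delta$. If $\phi$ is the Legendre transform of $G$, then
$i\partial\overline\partial\phi$ extends to a K\"ahler form on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Let $(d_j,\epsilon_j)$ be $(1,1)$, $(1,-1)$, $(3,1)$ and $(3,-1)$ for
  $j=1,2,3,4$. On $\RR^9$, with coordinates $y$ and $y_{j,i}$ for
  $1\le i\le d_j$, set
  \begin{gather*}
    \ell_{j,i}=1+y_{j,i},\qquad
    \ell_{j,0}=1+\epsilon_jy-\sum_{i=1}^{d_j}y_{j,i},\\
    L_j=\sum_{i=0}^{d_j}\ell_{j,i}=d_j+1+\epsilon_jy .
  \end{gather*}
  Let $\Delta$ be defined by $1\pm y\ge0$ and $\ell_{j,i}\ge0$ for
  $0\le i\le d_j$. Each $L_j$ is positive on $\Delta$. So at a vertex we
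  have $y=\pm1$ and, for each $j$, all but one of the $\ell_{j,i}$
  vanish. The corresponding normal vectors form a basis of $\ZZ^9$. Thus
  $\Delta$ is the anticanonical polytope of a toric Fano manifold $X$,
  namely the projective bundle in the statement. It has a two-dimensional
  face that is a trapezoid with parallel sides of lengths $1$ and $3$, so
  $X$ is not a product of projective spaces.

  Consider the function
  \begin{equation}
    \label{eq:G}
    G=\sum_{j,i}\ell_{j,i}\log\ell_{j,i}
    +\sum_{\pm}\big((1\pm y)\log(1\pm y)-(2\pm y)\log(2\pm y)\big).
  \end{equation}
  It can be written as
  $G=G_0(y)+\sum_{j,i}\ell_{j,i}\log(\ell_{j,i}/L_j)$ with
  \begin{displaymath}
    G_0=\sum_\pm\big((1\pm y)\log(1\pm y)+(4\pm y)\log(4\pm y)\big).
  \end{displaymath}
  We have
  \begin{displaymath}
    G_0''=\frac{2}{1-y^2}+\frac{8}{16-y^2}
    =\frac{10\,(4-y^2)}{(1-y^2)(16-y^2)} .
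  \end{displaymath}
  The Hessian of $G$ is the quadratic form
  \begin{displaymath}
    G_0''\,dy^2+\sum_{j,i}\frac{\alpha_{j,i}^2}{\ell_{j,i}}
    \quad\text{with }
    \alpha_{j,i}=d\ell_{j,i}-\frac{\ell_{j,i}}{L_j}\,dL_j .
  \end{displaymath}
  Here $\sum_i\alpha_{j,i}=0$, and the forms $dy$ and $\alpha_{j,i}$ with
  $i\ge1$ differ from the coordinate coframe by a unipotent matrix. In
  this coframe the Hessian is block diagonal and positive definite, and
  its $j$-th block has determinant $L_j/\prod_i\ell_{j,i}$. As
  $\prod_jL_j=(4-y^2)(16-y^2)$, we get
  \begin{displaymath}
    \det G''=\frac{10\,(4-y^2)^2}{(1-y^2)\prod_{j,i}\ell_{j,i}} .
  \end{displaymath}
  So $G$ defines a K\"ahler form $\omega$ on $X$.

  At $u=\nabla G(m)$ the Legendre transform equals
  $\phi=\langle\nabla G(m),m\rangle-G(m)$. A term $\ell\log\ell$ with
  $\ell$ affine contributes $-\ell(0)\log\ell+\ell-\ell(0)$ to it. The
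  linear parts cancel in \eqref{eq:G}, and so
  \begin{equation}
    \label{eq:ephi}
    e^{\phi}=\frac{(4-y^2)^2}{(1-y^2)\prod_{j,i}\ell_{j,i}} .
  \end{equation}
  Hence $\det\phi''=1/\det G''=e^{-\phi}/10$, and $\omega$ is
  K\"ahler--Einstein.

  It remains to express this in the variables $x=e^u$. They are
  \begin{displaymath}
    x_{j,i}=\frac{\ell_{j,i}}{\ell_{j,0}}\quad\text{and}\quad
    x_0=\frac{(1+y)(2-y)}{(1-y)(2+y)}\prod_j\ell_{j,0}^{\epsilon_j}.
  \end{displaymath}
  With $R_j=1+\sum_{i\ge1}x_{j,i}$ we have $\ell_{j,0}=L_j/R_j$ and
  $\ell_{j,i}=x_{j,i}L_j/R_j$. Therefore
  \begin{displaymath}
    \frac{(1+y)(4+y)}{(1-y)(4-y)}=\rho\quad\text{with }
    \rho=x_0\,\frac{R_1R_3}{R_2R_4}.
  \end{displaymath}
  This is a quadratic equation for $y$ with discriminant
  $(\rho+9)(9\rho+1)$. By \eqref{eq:ephi}, $e^\phi$ lies in the field
  $\RR(x)\big(\sqrt{(\rho+9)(9\rho+1)}\,\big)$. This field is stable
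  under differentiation, so it also contains the entries of $\phi''$.
  This proves the theorem for $n=9$, and for $n>9$ we take
  $X\times\PP^{n-9}$.
\end{proof}

By Theorem~\ref{thm:main} the square root cannot be removed. We do not
know which other toric Fano manifolds have an algebraic
K\"ahler--Einstein metric, and in particular whether the blowup of
$\PP^2$ at three points has one.

\begin{thebibliography}{Cal85}

\bibitem[Abr]{Abr} M.~Abreu, \emph{K\"ahler geometry of toric manifolds
    in symplectic coordinates}, Symplectic and contact topology:
  interactions and perspectives, Fields Inst. Commun., vol.~35, Amer.
  Math. Soc., 2003, pp.~1--24.

\bibitem[ALZ]{ALZ} C.~Arezzo, A.~Loi, and F.~Zuddas, \emph{On homothetic
    balanced metrics}, Ann. Global Anal. Geom. \textbf{41} (2012),
  473--491.

\bibitem[BM]{BM} S.~Bando and T.~Mabuchi, \emph{Uniqueness of Einstein
    K\"ahler metrics modulo connected group actions}, Algebraic geometry,
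  Sendai, 1985, Adv. Stud. Pure Math., vol.~10, 1987, pp.~11--40.

\bibitem[BS]{BS} V.~V. Batyrev and E.~N. Selivanova,
  \emph{Einstein--K\"ahler metrics on symmetric toric Fano manifolds},
  J. Reine Angew. Math. \textbf{512} (1999), 225--236.

\bibitem[BB]{BB} R.~J. Berman and B.~Berndtsson, \emph{Real
    Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log
    Fano varieties}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{22}
  (2013), 649--711.

\bibitem[CL]{CL} M.~Caib\u{a}r and A.~Loi, \emph{Compact projectively
    induced K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem[Cal53]{Cal53} E.~Calabi, \emph{Isometric imbedding of complex
    manifolds}, Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem[Cal85]{Cal85} E.~Calabi, \emph{Extremal K\"ahler metrics II},
  Differential geometry and complex analysis, Springer, 1985,
  pp.~95--114.

\bibitem[DS]{DS} A.~J. Di~Scala and M.~Sombra, \emph{K\"ahler--Einstein
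    toric submanifolds of the projective space}, arXiv:2512.03617.

\bibitem[GN]{GN} P.~Gordan and M.~Noether, \emph{Ueber die algebraischen
    Formen, deren Hesse'sche Determinante identisch verschwindet}, Math.
  Ann. \textbf{10} (1876), 547--568.

\bibitem[Gui]{Gui} V.~Guillemin, \emph{Kaehler structures on toric
    varieties}, J. Differential Geom. \textbf{40} (1994), 285--309.

\bibitem[Hua]{Hua} Huang, 2026. Quoted from \cite[Section~1.3]{Lee},
  where it is reference~[19].

\bibitem[Hul]{Hul} D.~Hulin, \emph{K\"ahler--Einstein metrics and
    projective embeddings}, J. Geom. Anal. \textbf{10} (2000), 525--528.

\bibitem[KS]{KS} N.~Koiso and Y.~Sakane, \emph{Non-homogeneous
    K\"ahler--Einstein metrics on compact complex manifolds}, Curvature
  and topology of Riemannian manifolds, Lecture Notes in Math.,
  vol.~1201, Springer, 1986, pp.~165--179.

\bibitem[Lee]{Lee} C.-H. Lee, \emph{Projectively induced
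    K\"ahler--Einstein metrics on compact threefolds}, arXiv:2612.40889.

\bibitem[Mab]{Mab} T.~Mabuchi, \emph{K\"ahler--Einstein metrics for
    manifolds with nonvanishing Futaki character}, Tohoku Math. J. (2)
  \textbf{53} (2001), 171--182.

\bibitem[MS]{MS} G.~Manno and F.~Salis, \emph{$\mathbb{T}^n$-invariant
    K\"ahler--Einstein manifolds immersed in complex projective spaces},
  preprint.

\bibitem[WZ]{WZ} X.-J. Wang and X.~Zhu, \emph{K\"ahler--Ricci solitons on
    toric manifolds with positive first Chern class}, Adv. Math.
  \textbf{188} (2004), 87--103.

\end{thebibliography}

\end{document}
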